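# Correlation and response exponents in physical ageing: a proof of their equality, and a limit to its validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised time-translation-invariance predicts that the correlators and responses of an ageing system decay with the same exponent, $\lambda_C=\lambda_R$. We prove this without any symmetry or scaling hypothesis for finite-range Ising-type ferromagnets quenched from a disordered state, at every fixed waiting time, in every dimension and at every temperature $T>0$. The proof also shows that global correlators and responses grow like the initial slip of the magnetisation, and that a finite-size plateau of the correlator forces one in the response. We then show that the prediction can fail if the ageing limit is taken first. In planar curvature-driven coarsening from independent spins, the global response decays as $(t/s)^{-1/8+o(1)}$, while the global correlator grows at least as $(t/s)^{3/8-o(1)}$. In terms of the usual scaling forms, $\lambda_R=9/4$ and $\lambda_C\le 5/4$.

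## 1. Physical ageing: background

### 1.1 Introduction

After a quench from a disordered state to $T\le T_c$, the correlator $C$ and the linear response $R$ of a magnet depend on both the observation time $t$ and the waiting time $s$. For $y=t/s\gg1$ one expects [1,2]

$$C(t,s;r)\simeq s^{-b}y^{-\lambda_C/z}\mathscr F_C(r/t^{1/z}),\qquad R(t,s;r)\simeq s^{-1-a}y^{-\lambda_R/z}\mathscr F_R(r/t^{1/z}).\tag{1.1}$$

Integrating over space gives the *global* correlator and response,

$$Q(t,s)\sim s^{d/z-b}\,y^{(d-\lambda_C)/z},\qquad P(t,s)\sim s^{d/z-1-a}\,y^{(d-\lambda_R)/z}.\tag{1.2}$$

Henkel [1] obtained these forms by postulating covariance under dilatations and under a generalised time-translation $-\partial_t+\xi/t$. For short-ranged initial correlations and all $T\le T_c$, he drew three main conclusions.

1. The exponents are equal, $\lambda_C=\lambda_R$.
2. Both $Q$ and $P$ grow with the slip exponent $\Theta=(d-\lambda)/z$ of Janssen, Schaub and Schmittmann [3].
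3. The finite-size plateaux of $C$ and $R$ scale with the same power of the system size. For $R$, the existence of a plateau is assumed.

The postulate itself has not been derived. Later work replaces it by a covariance hypothesis on four-point responses [4], or tests the plateau of $C$ numerically [5]. Earlier support for $\lambda_C=\lambda_R$ comes from solvable models, perturbative expansions [6,7] and local scale-invariance [8]. In addition, $C(t,0)$ is known to equal a response to the initial data [9,10].

The exponents can be defined in two ways:

- **(F)** keep $s$ fixed and let $t\to\infty$;
- **(S)** let $s\to\infty$ at fixed $y$, and then let $y\to\infty$.

The two are identified in [1], where the scaling forms are continued down to microscopic $s$. We show that the distinction matters.

In sense (F), the three conclusions need no postulate. Theorem 1 compares $C$ and $R$ directly, uniformly in $t$ and in the volume, for a large class of interacting ferromagnets. In sense (S), the first two conclusions are false in general. Theorem 2 determines the global response of the standard sharp-interface model of two-dimensional phase-ordering, and its exponent differs from that of the correlator.

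Section 2 proves Theorem 1 and section 3 draws its consequences. Section 4 treats the sharp-interface model, and section 5 concludes. Two technical lemmas are proved in the appendices. Throughout, $f\asymp g$ means that $f/g$ lies between two positive constants, and the constants $c,K$ may change from line to line.

### 1.2 Preliminaries: the class of ferromagnets

Place spins $\sigma_i=\pm1$ on the torus $(\mathbb Z/N\mathbb Z)^d$. Each site has a Poisson clock of rate one. When the clock at $i$ rings, a uniform variable $U\in[0,1]$ is drawn, and $\sigma_i$ is set to $+1$ if $U<p_i(\sigma)$ and to $-1$ otherwise. For some $\rho\ge1$ and $\varepsilon>0$ we assume:

- **(H1)** $p_i$ depends only on spins within distance $\rho$ of $i$, and is non-decreasing in each.
- **(H2)** $\varepsilon\le p_i\le1-\varepsilon$. A field $h$ at $i$ changes $p_i$ by $h\,q_i(\sigma)+O(h^2)$, with $\varepsilon\le q_i\le1/\varepsilon$.
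- **(H3)** The initial spins are independent, and take each value with probability at least $\varepsilon$.
- **(H4)** For each nearest neighbour $k$ of $i$, there is a configuration in which flipping $\sigma_k$ changes $p_i$ by at least $\varepsilon$.

This includes the Glauber-Ising model for all $d$ and all $0<T<\infty$, also with random ferromagnetic bonds bounded above and away from zero. Detailed balance is not required.

Let $\mu_s$ be the law at time $s$, and let $\sigma^j$ be $\sigma$ with spin $j$ flipped. Write $\nabla_jf=f|_{\sigma_j=+}-f|_{\sigma_j=-}$. The generator is

$$Lf=\sum_k\bigl(p_k-\mathbf 1_{\sigma_k=+}\bigr)\nabla_kf ,$$

and the flip rates $c_k$ lie in $[\varepsilon,1]$. We regard

$$C_{ij}(t,s)=\mathrm{Cov}\bigl(\sigma_i(t),\sigma_j(s)\bigr),\qquad R_{ij}(t,s)=\frac{\delta\langle\sigma_i(t)\rangle}{\delta h_j(s)}\Big|_{h=0}$$

as matrices. Inequalities between matrices hold entry by entry. Let $\mathcal A_{jk}=1$ if $|j-k|\le\rho$, including $j=k$, and $\mathcal A_{jk}=0$ otherwise.

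Two copies driven by the same clocks and the same variables $U$ keep their order [11]. Hence $G_\tau=e^{\tau L}\sigma_i$ is an increasing function. We also use Harris' inequality: increasing functions of independent variables have non-negative covariance.

## 2. Comparison of correlators and responses

**Theorem 1.** *Assume (H1)–(H3). There is a constant $K=K(d,\rho,\varepsilon)$ such that, for all $N$ and all $t\ge s\ge0$,*

$$K^{-1}R(t,s)\le C(t,s)\le K\,R(t,s)\,e^{Ks\mathcal A}.\tag{2.1}$$

*More generally, if $X,Y\in\{C,R\}$ and $s,s'\le S\le t$, then*

$$X(t,s)\le K\,Y(t,s')\,e^{KS\mathcal A}.\tag{2.2}$$

Neither $t$ nor $N$ enters the constants, so the inequalities also hold in infinite volume.

We compare both functions with the *damage probability*

$$I_{ij}(t,s)=\tfrac12\,\mu_s(\nabla_jG_{t-s})\in[0,1].$$

This is the probability that two copies, made to differ only at $j$ at time $s$, differ at $i$ at time $t$. Comparing influences through local changes is an idea familiar from percolation [12].

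**Lemma 1.** *There is $K_0=K_0(d,\rho,\varepsilon)\ge1$ such that $\mu_u(\sigma^j)\le K_0\,\mu_u(\sigma)$ for all $u\ge0$ and all $\sigma,j,N$.*

A non-nullness bound of this kind at positive times is due to Jahnel and Külske [13]. Appendix A gives a proof which is uniform down to $u=0$.

**Lemma 2.** *(a) For $u\le s\le t$,*

$$e^{-(s-u)}I(t,s)\le I(t,u)\le I(t,s)\,e^{K_0(s-u)\mathcal A}.\tag{2.3}$$

*(b) For $\tau\ge0$ one has $I(t+\tau,s)\ge e^{-\tau}I(t,s)$. Under (H4) there is $c_0>0$ such that $I_{ij}(t+1,s)\ge c_0I_{kj}(t,s)$ for nearest neighbours $i,k$.*

**Proof:** (a) For any functions $v,g$, checking the two values of $\sigma_j$ gives $\nabla_j(vg)-v\nabla_jg=(\nabla_jv)\,g(\sigma^j)$. Applied to each term of $L$, this yields

$$\nabla_jLG-L\nabla_jG=-\nabla_jG+\sum_k(\nabla_jp_k)\,(\nabla_kG)(\sigma^j).$$

Therefore

$$-\partial_uI_{ij}(t,u)=-I_{ij}(t,u)+\frac12\sum_k\mu_u\Bigl((\nabla_jp_k)\,(\nabla_kG_{t-u})(\sigma^j)\Bigr).$$

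By (H1), $0\le\nabla_jp_k\le\mathcal A_{kj}$ and $\nabla_kG_{t-u}\geq0$. Change variables $\sigma\to\sigma^j$ and use Lemma 1. The last term then lies between $0$ and $K_0(I\mathcal A)_{ij}$. Thus $-I\le-\partial_uI\le K_0I\mathcal A$, which integrates to (2.3).

(b) A discrepancy at $i$ persists as long as the clock at $i$ does not ring. This gives the first claim.

For the second, suppose that the copies differ at $k$, and require the following during one unit of time.

- The clock at $k$ does not ring.
- In the first half, every other site within distance $\rho$ of $i$, including $i$, rings once. Its variable satisfies $U<\varepsilon$ or $U>1-\varepsilon$, so as to impose the configuration of (H4) in both copies.
- In the second half only $i$ rings among these sites. It rings once, with $U$ between the two values of $p_i$.

This event is independent of the past, has probability at least some $c_0>0$, and creates a discrepancy at $i$. q.e.d.

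**Proof of Theorem 1:** First-order perturbation theory gives $R_{ij}(t,s)=\mu_s(q_j\nabla_jG_{t-s})$. Hence

$$2\varepsilon\,I(t,s)\le R(t,s)\le(2/\varepsilon)\,I(t,s).\tag{2.4}$$

For the correlator, put $f_\tau=e^{\tau L}\sigma_j$. Differentiate $\mu_u(f_{s-u}G_{t-u})$ with respect to $u$ and integrate from $0$ to $s$. This gives

$$C_{ij}(t,s)=\mathrm{Cov}_{\mu_0}(f_s,G_t)+\int_0^s\!{\rm d}u\sum_k\mu_u\bigl(c_k\,\nabla_kf_{s-u}\,\nabla_kG_{t-u}\bigr).\tag{2.5}$$

In every configuration,

$$2e^{-\tau}\delta_{kj}\le\nabla_kf_\tau\le2\,(e^{\tau\mathcal A})_{kj}.\tag{2.6}$$

The lower bound is the persistence of a discrepancy. The upper bound holds because an update can create a discrepancy only if there is already one within distance $\rho$.

By (2.6), the functions $f_s-e^{-s}\sigma_j$ and $\sum_k(e^{s\mathcal A})_{kj}\sigma_k-f_s$ are increasing. By (H3),

$$\mathrm{Cov}_{\mu_0}(\sigma_k,G_t)=\mathrm{Var}_{\mu_0}(\sigma_k)\,I_{ik}(t,0),\qquad 2\varepsilon\le\mathrm{Var}_{\mu_0}(\sigma_k)\le1 .$$

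We bound the first term of (2.5) by Harris' inequality and the second by (2.6):

$$2\varepsilon e^{-s}I(t,0)+4\varepsilon\!\int_0^s\!e^{-(s-u)}I(t,u)\,{\rm d}u\;\le\; C(t,s)\;\le\; I(t,0)e^{s\mathcal A}+4\!\int_0^s\!I(t,u)e^{(s-u)\mathcal A}\,{\rm d}u .$$

Now insert (2.3), and use $(1+4s)\mathbf 1\le e^{4s\mathcal A}$. The result is

$$2\varepsilon\,I(t,s)\le C(t,s)\le I(t,s)\,e^{(K_0+5)s\mathcal A}.\tag{2.7}$$

Eqs. (2.4) and (2.7) give (2.1). Finally, (2.3) implies $I(t,s)\le I(t,s')e^{K_0S\mathcal A}$ for either order of $s$ and $s'$. This gives (2.2). q.e.d.

## 3. Phenomenological consequences

We now assume (H1)–(H4) and spatial translation-invariance. For random bonds, invariance in law is enough, since our inequalities are linear and survive the disorder average. Constants may depend on the waiting times, but not on $t$ or $N$.

### 3.1 Auto-correlation and auto-response

Call a *local observable* any of the following functions of $t$, taken at $r=0$ and at a fixed waiting time:

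- the correlator $C(t,s)$ or the response $R(t,s)$, with $s\ge0$;
- the susceptibilities $\chi_{\rm TRM}=\int_0^sR(t,u)\,{\rm d}u$ and $\chi_{\rm int}=\int_{s/2}^sR(t,u)\,{\rm d}u$, with $s>0$.

**Proposition 1.** *Let $X,Y$ be local observables of the infinite system, possibly with different waiting times. Then:*

1. *$\sup_{t'\ge t}X(t')\asymp\sup_{t'\ge t}Y(t')$.*
2. *The functions $-\ln X(t)/\ln t$ and $-\ln Y(t)/\ln t$ have the same lower limit and the same upper limit as $t\to\infty$.*
3. *If $X\asymp t^{-\alpha}$, then $Y\asymp t^{-\alpha}$.*

*In particular, if one of the exponents $\lambda_C,\lambda_R$ exists in sense (F), then both exist for every $s$. They are equal and independent of $s$.*

**Proof:** Let $s'$ be the waiting time of $Y$, and put $J(t)=I(t,s';0)$. Eqs. (2.3), (2.4) and (2.7) give

$$J\le KY,\qquad X(t)\le\sum_rk(r)\,I(t,s';r),$$

where $k$ is a constant multiple of the kernel of $e^{KS\mathcal A}$. The power series shows that $k(r)$ decays faster than any exponential, uniformly in $N$. By Lemma 2(b), $I(t,s';r)\le c_0^{-|r|}J(t+|r|)$, with $|r|$ the graph distance. Hence

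$$X(t)\le\sum_{m\ge0}g_mJ(t+m)\le K\sum_{m\ge0}g_mY(t+m),\tag{3.1}$$

where $g_m$ again decays faster than any exponential. Exchanging $X$ and $Y$ proves item 1.

Next, split the first sum in (3.1) at some $\tau\ge0$. For $m\le\tau$, Lemma 2(b) gives $J(t+m)\le e^\tau J(t+\tau)$. For $m>\tau$, use $J\le KY$ and then (3.1) with $X,Y$ exchanged. We obtain

$$X(t)\le Ke^{\tau}\,Y(t+\tau)+\sum_{m>\tau}g'_mX(t+m),\tag{3.2}$$

where $g'_m$ also decays faster than any exponential.

Take $\tau=\eta\ln t$. Since $X$ is bounded, the last sum is smaller than every power of $t$. Letting $\eta\to0$, and exchanging $X$ and $Y$, proves item 2.

In item 3, the upper bound on $Y$ follows from item 1. For the lower bound, choose a constant $\tau$ so large that the last sum in (3.2) is at most $X(t)/2$. q.e.d.

**Corollary 1.** *Suppose that, for one waiting time $s$, the functions $C(ys,s)$ and $R(ys,s)$ are within constant factors of their scaling functions for all large $y$. Then $\lambda_C=\lambda_R$ also holds in sense (S).*

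This uniformity is already used in [1]. Once it is granted, the symmetry postulate is not needed for the equality.

### 3.2 Global observables and magnetic initial states

Let $m(t)$ be the magnetisation, and $m_0$ its initial value.

**Proposition 2.** *For all $N\le\infty$ and all $s,s'\le S\le t$,*

$$Q(t,s)\asymp P(t,s')\asymp\frac{\partial m(t)}{\partial m_0},$$

*and all ratios are at most $e^{K(1+S)}$.*

**Proof:** Sum (2.2) and (2.4) over space. The row sums of $e^{KS\mathcal A}$ are at most $e^{K'S}$. Differentiating the initial product measure gives $\partial m(t)/\partial m_0=\sum_rI(t,0;r)$, which is the identity of [10]. q.e.d.

Thus a single slip exponent $\Theta$ governs all three quantities, whenever it exists for one of them. This holds at $T_c$ and below. To write it as $\Theta=(d-\lambda)/z$, one needs spatial scaling only for the function $C(t,0;r)$.

### 3.3 Finite-size effects

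At $T>0$ a finite system eventually loses its memory. A plateau therefore refers to a window of times.

**Proposition 3.** *Suppose that a local observable satisfies $X(t)\asymp H_N$ for $t_1(N)\le t\le t_2(N)$, where $H_N\ge N^{-M}$ for some $M$. Then, for large $N$, every local observable satisfies $Y(t)\asymp H_N$ for $t_1+\ln N\le t\le t_2-\ln N$. For the global observables $Q$ and $P$, the same holds without shortening the window.*

**Proof:** In (3.1) and (3.2), the terms with $m>\ln N$ add up to $o(N^{-M})$. The upper bound on $Y$ follows from (3.1) with $X,Y$ exchanged. The lower bound follows from (3.2) with a large constant $\tau$. The global statement is Proposition 2. q.e.d.

A plateau of height $N^{-\lambda}$ in the correlator therefore forces, up to constants, the same plateau in the response and in both susceptibilities.

## 4. Motion by curvature

### 4.1 The model and the result

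The constants of section 3 grow with $s$, so that section does not decide sense (S). We now examine (S) for the accepted long-time equation of motion of scalar phase-ordering, in which domain walls move with a velocity equal to their curvature [2].

Colour the unit hexagons of a planar tiling $\pm$, independently and with equal probabilities. This is critical percolation, and its walls are disjoint closed loops. Round their corners by a fixed smooth local rule, and let every loop $\gamma$ move by curvature. This defines a field $\phi(t,x)=\pm1$.

We use the following standard facts [14].

- A loop stays smooth and simple until it disappears. Its enclosed area obeys $A_\gamma(t)=(A_\gamma(0)-2\pi t)_+$.
- The distance between two loops does not decrease. Comparison with a shrinking circle shows that only finitely many loops reach a bounded set in a finite time.
- Inclusion of plus regions is preserved. Hence $\phi(t,x)$ is increasing in the initial colours.

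The area law was combined with percolation by Arenzon, Bray, Cugliandolo and Sicilia [15], to find the distribution of domain areas.

A field adds to the normal velocity of the walls. A uniform pulse of strength $\delta>0$ at time $s$ therefore replaces the plus region by its $\delta$-neighbourhood. With $m_\delta(t)$ the resulting mean magnetisation, define

$$P(t,s)=\lim_{\delta\downarrow0}\frac{m_\delta(t)}{\delta},\qquad Q(t,s)=\int_{\mathbb R^2}\!{\rm d}x\,\bigl\langle\phi(t,x)\phi(s,x')\bigr\rangle,$$

where $x'$ is averaged over a unit cell. We discard the countably many $t$ for which $2\pi t$ is the area of a lattice loop.

Let $\alpha_j(r,r')$ be the probability that $j$ paths of alternating colours, called *arms*, cross the annulus of radii $r<r'$. We use two results on percolation.

- *Separation and gluing* [16]. At the cost of a constant factor, the arms can be made to land in prescribed, well-separated arcs. They can then be prolonged or joined along prescribed corridors of comparable scale, again at constant cost. In particular, $\alpha_j(r,r'')\asymp\alpha_j(r,r')\alpha_j(r',r'')$.
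- *Arm exponents* [17]. For $j=2,4,6$ and $r$ above a lattice constant, $\alpha_j(r,r')=(r/r')^{(j^2-1)/12+o(1)}$, uniformly as $r'/r\to\infty$.

**Theorem 2.** *There is $s_0$ such that, for $s\ge s_0$ and $y=t/s\ge s_0$,*

$$P(t,s)\asymp s^{-1/2}\alpha_2(\sqrt s,\sqrt t)=s^{-1/2}\,y^{-1/8+o(1)},\tag{4.1}$$

$$Q(t,s)\ge c\,t\,\alpha_4(\sqrt s,\sqrt t)=s\,y^{3/8+o(1)}.\tag{4.2}$$

*The constants, and the terms $o(1)$ as $y\to\infty$, are uniform in $s$.*

**Corollary 2.** *In this model $P$ and $Q$ have no common slip exponent, so Proposition 6 and Corollary 4 of [1] cannot both hold. If (1.1) holds with $z=2$ and non-zero integrable profiles, then*

$$a=\tfrac12,\qquad\lambda_R=\tfrac94,\qquad\lambda_C\le\tfrac54 .$$

This follows by comparing with (1.2). The bound $\lambda_C\le5/4$ was proposed by Fisher and Huse [18], from a percolation argument. We prove (4.2) because the comparison needs it. The main new statement is (4.1).

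### 4.2 The global response

We must first exclude that a weak pulse reconnects walls.

**Lemma 3.** *For each $s$ there is a non-random $\delta_0(s)>0$ with the following property. If a loop has length greater than $\pi$ at time $s$, then its parallel curves at distances below $\delta_0(s)$ are smooth and simple.*

The proof is in appendix B. Fix $t\ge s+1$, and call a loop *large* if $A_\gamma(0)>2\pi t$. Let $\mathcal L(u)$ be the mean length of large loops per unit area at time $u\le t$.

**Proposition 4.** *One has $P(t,s)=2\mathcal L(s)$. In particular, $P(t,s)$ is non-increasing in $t$.*

**Proof:** Distinct loops stay a fixed distance apart, so for small $\delta$ the pulse acts on each loop separately. A loop of length at most $\pi$ lies in a disc of radius less than $1$, also after the pulse. It has disappeared by time $s+1$.

By Lemma 3, every other loop is replaced by a parallel curve. Let $|\gamma_s|$ be its length, and let $\pm$ be the colour just inside it. The loop changes the total magnetisation at time $t$ by

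$$\pm2\Bigl[\bigl(A_\gamma(0)-2\pi t\pm\delta|\gamma_s|+\pi\delta^2\bigr)_+-\bigl(A_\gamma(0)-2\pi t\bigr)_+\Bigr].$$

Divided by $\delta$, this tends to $2|\gamma_s|$ for large loops and to zero for the others. The quotient is bounded by $4|\gamma_0|$, which has a finite mean per unit area. Stationarity and dominated convergence complete the proof. q.e.d.

**Proof of the upper bound in (4.1):** We control length by crossing numbers, as in [19], and combine this with dissipation, as in [20].

*Step 1: crossings.* For a unit vector $e$, let $n(v,h)$ count the crossings of the slab $v\le x\cdot e\le v+h$ by a loop. The coordinate $x\cdot e$ solves the heat equation along the moving loop. By the maximum principle, $n(v,h)$ does not increase with time.

A monotone stretch of $x\cdot e$ of height $H$ contributes at least $(H-h)_+$ to $\int n(v,h)\,{\rm d}v$. Averaged over $e$, the sum of the heights is $(2/\pi)|\gamma_u|$. The average number of stretches is $\pi^{-1}\int|\kappa|$, where $\kappa$ is the curvature and the integral is over arc length.

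Let $V_h$ be the mean of $\int n(v,h)\,{\rm d}v$ per unit area at time $0$, summed over large loops and averaged over $e$. A loop loses length at the rate $\int\kappa^2$. The Cauchy-Schwarz inequality therefore gives

$$\mathcal L\le\frac\pi2V_h+\frac h2\sqrt{\mathcal L\,(-\mathcal L')}\le\frac\pi2V_h+\frac12\mathcal L-\frac{h^2}{8}\mathcal L'.$$

Choosing $h=2\sqrt u$, we find

$$\frac{{\rm d}}{{\rm d}u}\bigl(u\mathcal L(u)\bigr)\le\pi V_{2\sqrt u}.\tag{4.3}$$

*Step 2: the initial state.* We claim that

$$V_h\le Kh^{-1}\alpha_2(2\sqrt s,\sqrt t)\qquad\text{for }h\le2\sqrt s.\tag{4.4}$$

Divide the plane into slabs of width $h/2$. Each slab of width $h$ contains one of them. Hence $\int n(v,h)\,{\rm d}v$ is at most $h/2$ times the total number of crossings of the narrow slabs.

These crossings are arcs with disjoint interiors. Each of them crosses an annulus of radii $h/8$ and $h/4$, centred on a square grid of mesh $h/8$. The mean number of walls crossing one such annulus is bounded, by the Russo-Seymour-Welsh and van den Berg-Kesten inequalities. If one of these walls is large, then two arms run from radius $h$ to radius $\sqrt t$. That event is independent of the annulus.

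There are $64/h^2$ annuli per unit area, so $V_h\le Kh^{-1}\alpha_2(h,\sqrt t)$. For $h$ of the order of the lattice spacing or smaller, use instead $V_h\le\mathcal L(0)\le K\alpha_2(1,\sqrt t)$. This proves (4.4).

Integrating (4.3) from $0$ to $s$ now gives $\mathcal L(s)\le Ks^{-1/2}\alpha_2(\sqrt s,\sqrt t)$. q.e.d.

**Proof of the lower bound in (4.1):** By separation and gluing, the following event has probability at least $c\,\alpha_2(\sqrt s,\sqrt t)$.

- Within distance $10\sqrt s$ of the origin, a plus circuit and a minus circuit each surround a disc of radius $2\sqrt s$.
- Each is connected, in its own colour, to a circuit surrounding a disc of radius $2\sqrt t$.
- The four circuits have disjoint interiors.

Some wall separates the two clusters. It encloses one of the big discs, so it is large. At time $s$ it still separates the two small discs, which have shrunk to radius $\sqrt{2s}$. It thus has length at least $2\sqrt{2s}$ within distance $10\sqrt s$ of the origin. Dividing by the area of that region gives $\mathcal L(s)\ge c\,s^{-1/2}\alpha_2(\sqrt s,\sqrt t)$. q.e.d.

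### 4.3 The global correlator

A change of the initial state can reconnect walls, which a weak pulse cannot do. The next lemma measures the effect of one reconnection. Call a one-coloured circuit a *$u$-lobe* for a hexagon if it surrounds a disc of radius $2\sqrt u$ but does not surround that hexagon.

**Lemma 4.** *Suppose that four neighbours of a hexagon have alternating colours in cyclic order. Suppose that each is connected in its own colour, avoiding the hexagon, to a $u$-lobe. Then flipping the hexagon from minus to plus increases the total magnetisation at time $u$ by at least $4\pi u$.*

**Proof:** By monotonicity, it suffices to add a thin plus bridge across the hexagon, between the two plus neighbours. The bridge either joins two loops, which are side by side or nested, or it splits one loop, from inside or from outside.

In all four cases, the loops concerned and the bridge cut out two bounded regions, of areas $A_1$ and $A_2$. Each region contains one of the lobes, so $A_1,A_2>2\pi u$. As the width of the bridge tends to zero, the loops concerned have the areas $A_1$, $A_2$ and $A_1+A_2$. In each case the area law shows that the plus area at time $u$ increases by

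$$(A_1+A_2-2\pi u)-(A_1-2\pi u)-(A_2-2\pi u)=2\pi u .$$

The magnetisation increases by twice this amount. q.e.d.

**Proof of (4.2):** *Step 1: reduction to one block.* Let $B_0$ consist of the hexagons within distance $r=\theta\sqrt s$ of the origin, where $\theta$ is a small constant chosen below. Let $B_\nu$ be its translates by a sublattice of spacing about $100\sqrt s$, ordered lexicographically.

Condition on the hexagons outside all blocks. By Harris' inequality, the two conditional means have non-negative covariance. Decompose the remaining covariance by revealing the blocks in order. This gives

$$\langle\phi(t,x)\phi(s,x')\rangle\ge\sum_\nu\mathbb E\,\mathrm{Cov}_{B_\nu}\bigl(\phi_\omega(t,x),\phi_{\omega^\nu}(s,x')\bigr).$$

Here $\omega$ is the initial colouring, and $\omega^\nu$ is $\omega$ with the blocks after $B_\nu$ resampled. The covariance is taken over the content of $B_\nu$, with everything else fixed.

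All terms are non-negative. Integrate $x$ over the plane and $x'$ over a cell of the sublattice, and translate $B_\nu$ to the origin. Then

$$Q(t,s)\ge\frac cs\;\mathbb E\,\mathrm{Cov}_{B_0}\bigl(M_t(\omega),M_s(\omega^0)\bigr).\tag{4.5}$$

Here $M_u$ is the total magnetisation at time $u$, measured from its value when $B_0$ is entirely minus. It is finite, because only finitely many loops meet $B_0$.

*Step 2: a pivotal event.* Give $B_0$ two independent fillings. Let $\mathcal E$ be the following event.

- Four alternating arms run from $B_0$ to distance $\sqrt t$.
- Each arm is connected in its own colour, outside $B_0$, to an $s$-lobe and to a $t$-lobe. No lobe surrounds $B_0$.
- The $s$-lobes and their connections to $B_0$ lie within distance $40\sqrt s$.
- The plus arms are joined through the first filling, and the minus arms through the second.

Separation and gluing give

$$\mathbb P(\mathcal E)\ge c\,\alpha_4(r,\sqrt s)\,\alpha_4(\sqrt s,\sqrt t),$$

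with $c$ independent of $\theta$. The part of $\mathcal E$ on which six alternating arms cross the annulus $(r,\sqrt s)$ has probability at most $K\alpha_6(r,\sqrt s)\alpha_4(\sqrt s,\sqrt t)$. Fix $\theta$ so small that this is at most half of our lower bound for $\mathbb P(\mathcal E)$.

Let $\mathcal H$ be the event that the first three conditions hold and that there are no such six arms. It depends only on the exterior of $B_0$. On $\mathcal H$ exactly four walls cross the annulus. The annulus therefore contains a circuit made of four one-coloured arcs, and each arm meets one of these arcs.

Let $\Xi=1$ if the two plus arcs are joined by a plus path inside this circuit, and $\Xi=0$ otherwise. In the latter case the two minus arcs are joined. On $\mathcal E\cap\mathcal H$ the first filling gives $\Xi=1$ and the second gives $\Xi=0$. Hence

$$\mathbb E\bigl[\mathbf 1_{\mathcal H}\mathrm{Var}_{B_0}\Xi\bigr]\ge\mathbb P(\mathcal E\cap\mathcal H)\ge c\,\alpha_4(\sqrt s,\sqrt t).\tag{4.6}$$

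*Step 3: conclusion.* On $\mathcal H$, a hexagon of $B_0$ whose flip changes $\Xi$ has four alternating arms to the four arcs. Lemma 4 applies to it with $u=t$ in $\omega$. It also applies with $u=s$ in $\omega^0$, because no other block comes within distance $40\sqrt s$.

Thus $M_t(\omega)-4\pi t\,\Xi$ and $M_s(\omega^0)-4\pi s\,\Xi$ are increasing functions on $B_0$. By Harris' inequality, on $\mathcal H$,

$$\mathrm{Cov}_{B_0}\bigl(M_t(\omega),M_s(\omega^0)\bigr)\ge16\pi^2ts\,\mathrm{Var}_{B_0}\Xi .$$

Off $\mathcal H$ the covariance is non-negative. Together with (4.5) and (4.6), this proves (4.2). q.e.d.

## 5. Conclusions

At fixed waiting time, the equality $\lambda_C=\lambda_R$, the common slip exponent and the agreement of the finite-size plateaux all follow from ferromagnetic monotonicity and thermal noise. No dynamical symmetry is needed.

In the ageing limit, the equality is not a general law. Under motion by curvature, a weak field only displaces walls, and the displaced area is conserved until the loop disappears. The response is then governed by two arms of percolation. The correlator also feels reconnections in the initial state, which are governed by four arms. There is no conflict with Theorem 1, since this dynamics is noiseless and has no analogue of (H2).

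The results have the following limitations.

1. Theorem 1 requires monotone Ising-type dynamics and independent initial spins. It does not cover vector models or spin glasses.
2. It shows that exponents agree. It does not prove that they exist, and it does not determine $a$, $b$ or the $s$-dependence of the plateaux.
3. Theorem 2 concerns global quantities. Their translation into $\lambda_C$ and $\lambda_R$ uses (1.1).
4. Theorem 2 is proved for sharp interfaces, not for the lattice Ising model.

If the scaling response of the $2D$ Ising model is that of motion by curvature, the two theorems imply that the limits (F) and (S) do not commute in that model. This remains a conjecture. Existing simulations have been interpreted with $\lambda_R=\lambda_C$ [21]. A direct test would be to measure $s^{1/2}P(ys,s)$ at increasing $s$: according to [1] it grows with $y$, whereas according to (4.1) it decays.

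## Appendix A. Proof of Lemma 1

Let $n$ be the number of sites within distance $\rho$ of a given site. As reference process, take independent spins with uniform initial values and unit flip rates. The true law of the trajectories on $[0,u]$ has a relative density proportional to

$$\mu_0(\sigma(0))\prod_k\Bigl[\,\prod_{\text{flips of }k}c_k\Bigr]\exp\int_0^u(1-c_k)\,{\rm d}\tau .$$

Let $F_j$ count the flips of spin $j$ during $[\max(0,u-1),u]$. Put $D_j=\sum_{0<|k-j|\le\rho}F_k$. Freeze all other trajectories and, if $u>1$, also that of $j$ up to time $u-1$. The remaining piece of the trajectory of $j$ has a weight $W$, relative to its reference law, with

$$\varepsilon^{1+F_j+D_j}\le W\le e^n .$$

Under the reference law, each final value is reached with at most one flip with probability at least $1/(2e)$. The total weights $Z_\pm$ of the two final values therefore satisfy

$$\varepsilon^{2+D_j}/(2e)\le Z_\pm\le e^n.\tag{A.1}$$

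Put $\beta=\varepsilon^{-2n}$. The reference mean of $\beta^{F_j}$ is at most $e^\beta$. Given the frozen data and the final value of spin $j$, the true mean of $\beta^{F_j}$ is thus at most $K\varepsilon^{-D_j}$. By Jensen's inequality, the conditional mean of $F_j$ is at most $K+D_j/(2n)$.

Let $\bar F=\max_j\mathbb E[F_j\mid\sigma(u)=\sigma]$, which is finite on a finite torus. Averaging the last bound gives $\bar F\le K+\bar F/2$, so $\bar F\le2K$. By (A.1) and Jensen's inequality,

$$\frac{\mu_u(\sigma^j)}{\mu_u(\sigma)}=\mathbb E\Bigl[\frac{Z_{-\sigma_j}}{Z_{\sigma_j}}\Bigm|\sigma(u)=\sigma\Bigr]\ge\frac{\varepsilon^{2+n\bar F}}{2e^{n+1}} .$$

Exchanging $\sigma$ and $\sigma^j$ proves the lemma. q.e.d.

## Appendix B. Proof of Lemma 3

We adapt the distance comparison of Huisken and of Andrews and Bryan [22], so that it is uniform in the length of the loop. For two points $p,q$ of a loop, let $D$ be their distance and $l$ the length of the shorter arc between them. Put

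$$\psi(l,u)=w\arctan(S/w),\qquad S=\sin\min(l,\pi/2),\qquad w=w_0e^{-12u}.$$

The initial loops have uniformly bounded curvature and satisfy $D\ge c\min(l,1)$. Hence $D\ge\psi$ at $u=0$ for all of them, if $w_0\le1$ is small enough. We show that this inequality persists as long as the length exceeds $\pi$.

Suppose that it does not. Then, for some $\eta>0$, the function $D-\psi+\eta(1+u)$ has a first zero, at distinct points $p,q$. There $Z=D-\psi$ has a spatial minimum, and $\dot Z\le-\eta$. We shall show that $\dot Z\ge0$.

Let $e$ be the direction of the chord. The first variation gives $T_p\cdot e=T_q\cdot e=\psi_l$ for the unit tangents. So the tangents are either equal or mirror images in $e$. In terms of the curvature vectors, $\dot D=e\cdot(\boldsymbol\kappa_q-\boldsymbol\kappa_p)$.

If the tangents are equal, move both points in the same direction along the loop. The second variation gives $\dot D\ge0$. Since $\dot l\le0$, $\psi_l\geq0$ and $\psi_u\le0$, it follows that $\dot Z\ge0$.

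If the tangents are mirror images, move the points in opposite directions. The second variation gives $\dot D\ge4\psi_{ll}$. For $l>\pi/2$ this again yields $\dot Z\ge0$. At $l=\pi/2$ we use the smooth lower barrier with $S=\sin l$, so that it remains to treat $l\le\pi/2$.

The arc turns through an angle of at least $2\arccos\psi_l$. Hence

$$-\dot l=\int\kappa^2\ge\frac{4(\arccos\psi_l)^2}{l}\ge\frac{8(1-\psi_l)}{l},$$

and therefore

$$\dot Z\ge4\Bigl[\psi_{ll}+\frac{2\psi_l(1-\psi_l)}{l}\Bigr]-\psi_u.\tag{B.1}$$

Write $\zeta=S/w$ and $E=1+\zeta^2$. Then

$$\psi_l=\frac{\cos l}{E},\qquad\psi_{ll}=-\frac SE-\frac{2\zeta^2\cos^2l}{SE^2}.$$

Using $1/l\ge\cos l/S$, $1-\cos l\ge S^2/2$ and $S\le\zeta$, the bracket in (B.1) is at least

$$-\frac SE+\frac{S\cos^2l}{E^2}=-\frac{S(\zeta^2+S^2)}{E^2}\ge-\frac{2w\zeta^3}{E^2}.$$

On the other hand,

$$-\psi_u=12w\int_0^\zeta\frac{2x^2\,{\rm d}x}{(1+x^2)^2}\ge\frac{8w\zeta^3}{E^2}.$$

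So $\dot Z\ge0$, which is the required contradiction.

Expanding $D\ge\psi$ for small $l$ gives $\kappa^2\le4+8/w^2$. Points with $l\ge w/10$ satisfy $D\ge cw$. These two bounds imply that the parallel curves at distances below $\delta_0(s)=c'w_0e^{-12s}$ are smooth and simple. q.e.d.
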